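\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\B}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\triangleright}
\newcommand{\tl}{\triangleleft}
\newcommand{\dm}{\diamond}
\newcommand{\hP}{\widehat{\Pi}}
\allowdisplaybreaks

\begin{document}

\title[Special apre-perm bialgebras via two multilinear forms]
{From averaging infinitesimal bialgebras to special apre-perm bialgebras
via two multilinear forms}
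\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bai, Guo, Liu and Zhao proved that an averaging commutative and cocommutative
infinitesimal bialgebra induces a special apre-perm bialgebra, and they
characterized both kinds of bialgebras by their doubles. This paper gives a
short, self-contained proof of these results. The algebra, coalgebra and
compatibility axioms of a special apre-perm bialgebra turn out to be the
components of one four-linear form, which measures the failure of associativity
on the double. Likewise, the axioms on the averaging operators are the components
of one trilinear form. The induction theorem then reduces to the associativity of
the product $\Pi(u)\cdot v$ for an averaging operator $\Pi$. No representations,
$\mathcal O$-operators or matched pairs are needed, and the proof works over any
field.
\end{abstract}

\subjclass[2020]{17A30, 16T10, 17B62, 18M70}
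\keywords{Averaging operator, perm algebra, special apre-perm bialgebra,
Manin triple, invariant bilinear form}

\maketitle
\tableofcontents

\section{Introduction}
We prove that averaging commutative and cocommutative infinitesimal bialgebras
induce special apre-perm bialgebras, together with the Manin triple descriptions
of both, by evaluating two multilinear forms on the double.

\subsection{Averaging operators and special apre-perm bialgebras}\

A linear map $P$ on a commutative associative algebra $(A,\cdot)$ is an
{\bf averaging operator} if
\begin{equation}\label{eq:av}
P(x)\cdot P(y)=P\big(P(x)\cdot y\big),\quad\forall x,y\in A.
\end{equation}
Aguiar \cite{Agu} observed that $x\circ y=P(x)\cdot y$ then defines a
{\bf perm algebra} \cite{Ch1}, that is, an associative algebra in which
$(x\circ y)\circ z=(y\circ x)\circ z$. Bai, Guo, Liu and Zhao \cite{BGLZ} found
the counterpart of this construction for bialgebras. Their main results are
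collected in the next theorem, whose terms are all defined in the sections below.

\begin{thm}\label{thm:main}
Let $A$ be a finite-dimensional vector space.
\begin{enumerate}
\item\label{m1} Special apre-perm bialgebra structures on $A$ are equivalent to
Manin triples of special apre-perm algebras on $A\oplus A^*$, and also to Manin
triples of perm algebras on $A\oplus A^*$ with symmetric left-invariant form.
\item\label{m2} Averaging commutative and cocommutative infinitesimal bialgebra
structures on $A$ are equivalent to double constructions of averaging Frobenius
commutative algebras on $A\oplus A^*$.
\item\label{m3} Each such double construction induces a Manin triple of special
apre-perm algebras. Correspondingly, each averaging commutative and cocommutative
infinitesimal bialgebra $(A,\cdot,\Delta,P,Q)$ induces a special apre-perm
bialgebra $(A,\tr,\tl,\vartheta,\theta)$, where
\begin{equation}\label{eq:induced}
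\begin{aligned}
x\tr y&=P(x)\cdot y+Q(x\cdot y),& x\tl y&=-Q(x\cdot y),\\
\vartheta&=(Q\otimes\id)\Delta+\Delta P,& \theta&=-\Delta P.
\end{aligned}
\end{equation}
\end{enumerate}
\end{thm}

In \cite{BGLZ}, part (\ref{m1}) is Proposition~4.2, Theorems~4.4 and~4.11 and
Corollary~4.12; part (\ref{m2}) is Theorem~2.16; and part (\ref{m3}) is
Propositions~4.3 and~4.13. There the ground field is algebraically closed of
characteristic zero. Here it is arbitrary.

\subsection{Earlier work}

\subsubsection{The known proof}
The proof in \cite{BGLZ} first extracts a special apre-perm algebra from a
left-invariant form, using representations of perm algebras and dual
a-$\mathcal O$-operators. It then translates the ten identities of a matched pair
of perm algebras (see \cite{LZB}) into seven bialgebra identities. On the
averaging side it starts from Bai's theorem on infinitesimal bialgebras
\cite{Bai}. Finally, the seven identities are checked for \eqref{eq:induced}.
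In the translation and in the final check, one case is displayed and the others
are left as similar.

We know of no other proof of the whole theorem. Hou and Cui \cite{HC} used matched
pairs to prove a version of part (\ref{m2}) for associative algebras, and Zhao and
Liu \cite{ZL} continued \cite{BGLZ} in the quasi-triangular case. The unified
treatment of Manin triples of Lie algebras in \cite{LBG} also goes through matched
pairs.

\subsubsection{Doubles and cyclic symmetry}
Doubles and Manin triples go back to Drinfeld \cite{Dri}. The idea of sorting one
invariant expression on $A\oplus A^*$ by bidegree is classical for Lie bialgebras,
where it underlies the big bracket of Lecomte and Roger \cite{LR} and
Kosmann-Schwarzbach \cite{KS}. Moving the output of an identity by means of a
bilinear form is the idea behind cyclic operads \cite{GK}; see \cite{Ch2} for perm
algebras with antisymmetric forms, \cite{BDLW} for anti-pre-Lie algebras, and
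\cite[Section~9]{War} for doubles over a general cyclic operad. We borrow these
ideas, but use no theorem from these works. The plan of deducing part (\ref{m3})
on the double, from the averaging operator and its adjoint, is also not ours: it
appears in \cite[Proposition~4.3 and Remark~4.14]{BGLZ}.

\subsection{Two multilinear forms on the double}\

Put $\circ=\tr+\tl$ and $\dm=-\tl$. Our main observation is that the four
identities defining a special apre-perm algebra are the four ways of choosing an
output in the single expression
\[
\Phi(t,u,v,w)=\B(t\circ u,v\dm w)-\B(t\circ w,u\circ v),
\]
where $\B$ is an invariant form. On $A\oplus A^*$, the components of $\Phi$ with
at least three arguments in $A$ give the algebra axioms, those with at least three
in $A^*$ give the coalgebra axioms, and the remaining six give the compatibility
conditions. So being a special apre-perm bialgebra means exactly that
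\emph{one product on the double is associative}. This proves part (\ref{m1}), and
it contains the commutative case of Bai's theorem. A trilinear form treats the
averaging operators in the same way and gives part (\ref{m2}). For part
(\ref{m3}), only one associativity is left to check.

\subsection{Organization of the paper}\

In Section~\ref{sec:2}, we establish the symmetry of $\Phi$
(Lemma~\ref{lem:four}). In Section~\ref{sec:3}, we construct the double and prove
part (\ref{m1}) (Proposition~\ref{pro:manin} and Theorem~\ref{thm:bi}). In
Section~\ref{sec:4}, we prove parts (\ref{m2}) and (\ref{m3})
(Theorems~\ref{thm:av} and~\ref{thm:ind}). The proof of Theorem~\ref{thm:main}
uses only linear algebra and the definitions.

\smallskip
\noindent{\bf Notations.}
Vector spaces are finite-dimensional over an arbitrary field, except in
Remark~\ref{rmk:inf}. A multiplication is any bilinear operation, and
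$\LL_\circ(x)y=x\circ y=\RR_\circ(y)x$. The transpose of a linear map $M$ is
$M^*$, and $\LL^*_\circ(x)$, $\RR^*_\circ(x)$ are the transposes of
$\LL_\circ(x)$, $\RR_\circ(x)$. The flip of $A\otimes A$ is $\tau$. We equip
$D=A\oplus A^*$ with the nondegenerate symmetric form
\[
\B_d(x+a,y+b)=\langle x,b\rangle+\langle y,a\rangle .
\]
The letters $x,y,z$ denote arbitrary elements of $A$, the letters $a,b$ those of
$A^*$, and $t,u,v,w$ those of $D$ or of a space $V$. A multiplication on $D$ and
its restrictions to $A$ and $A^*$ share one symbol.

\section{Special apre-perm algebras and symmetric left-invariant bilinear forms}
\label{sec:2}

We write the axioms of a special apre-perm algebra as four identities. In the
presence of an invariant form, each of them is shown to be equivalent to the
vanishing of the same four-linear form.

\subsection{Special apre-perm algebras}\

\begin{defi}\cite{BGLZ}
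A {\bf special apre-perm algebra} is a space $V$ with multiplications $\tr,\tl$
such that $\tl$ is commutative, $\circ=\tr+\tl$ is a perm multiplication, and
\begin{equation}\label{eq:sapp}
(u\circ v)\tl w=u\circ(v\tl w)=-u\tl(v\tl w).
\end{equation}
It is {\bf quadratic} if it carries a nondegenerate symmetric bilinear form $\B$
with
\begin{equation}\label{eq:quad}
\B(u\tl v,w)=-\B(u,w\circ v).
\end{equation}
\end{defi}

This is \cite[Definition~3.8]{BGLZ} written out for commutative $\tl$: the first
chain of identities there repeats the perm identities, and the second consists of
\eqref{eq:sapp} and its copy with $v$ and $w$ exchanged.

From now on we pass freely between $(\tr,\tl)$ and $(\circ,\dm)$ by
\[
\circ=\tr+\tl,\quad \dm=-\tl,\qquad\text{that is,}\qquad
\tr=\circ+\dm,\quad \tl=-\dm .
\]
When $\dm$ is commutative, $V$ is a special apre-perm algebra if and only if the
operations
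\begin{equation}\label{eq:F}
\begin{aligned}
F_1(u,v,w)&=u\dm(v\dm w)-(u\circ v)\dm w,\\
F_2(t,v,w)&=t\circ(v\dm w)-(t\circ w)\dm v,\\
F_3(t,u,w)&=(t\circ u)\circ w-u\circ(t\circ w),\\
F_4(t,u,v)&=(t\circ u)\circ v-t\circ(u\circ v)
\end{aligned}
\end{equation}
all vanish. Indeed, $F_1=F_2=0$ is \eqref{eq:sapp}, and $F_3=F_4=0$ says that
$\circ$ is a perm multiplication.

\subsection{Invariant pairs and the four-linear form}\

Let $\B$ be a nondegenerate symmetric bilinear form on $V$.

\begin{defi}
Two multiplications $(\circ,\dm)$ on $V$ form an {\bf invariant pair} if $\dm$ is
commutative and
\begin{equation}\label{eq:inv}
\B(u\circ v,w)=\B(u,v\dm w).
\end{equation}
\end{defi}

For commutative $\dm$, equation \eqref{eq:inv} is \eqref{eq:quad} with the
variables renamed. By nondegeneracy, $T(u,v,w)=\B(u\circ v,w)$ identifies
invariant pairs with trilinear forms $T$ that are symmetric in their last two
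arguments. This symmetry reads
\begin{equation}\label{eq:li}
\B(u\circ v,w)=\B(v,u\circ w),
\end{equation}
and is called the {\bf left-invariance} of $\B$. Thus a multiplication $\circ$
belongs to an invariant pair exactly when $\B$ is left-invariant, and then $\dm$
is unique.

\begin{lem}\label{lem:four}
For an invariant pair, the form
\[
\Phi(t,u,v,w)=\B(t\circ u,v\dm w)-\B(t\circ w,u\circ v)
\]
satisfies
\[
\Phi(t,u,v,w)=\B\big(t,F_1(u,v,w)\big)=\B\big(u,F_2(t,v,w)\big)
=\B\big(v,F_3(t,u,w)\big)=\B\big(w,F_4(t,u,v)\big).
\]
\end{lem}

\begin{proof}
Use \eqref{eq:inv} or \eqref{eq:li} to isolate each variable in turn:
\begin{align*}
\B(t\circ u,v\dm w)&=\B\big(t,u\dm(v\dm w)\big)=\B\big(u,t\circ(v\dm w)\big)\\
&=\B\big(v,(t\circ u)\circ w\big)=\B\big(w,(t\circ u)\circ v\big),\\
\B(t\circ w,u\circ v)&=\B\big(t,(u\circ v)\dm w\big)=\B\big(u,(t\circ w)\dm v\big)\\
&=\B\big(v,u\circ(t\circ w)\big)=\B\big(w,t\circ(u\circ v)\big).
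\end{align*}
Now subtract.
\end{proof}

Since $\B$ is nondegenerate, we obtain the following.

\begin{cor}\label{cor:four}
For an invariant pair, each of the following conditions is equivalent to $\Phi=0$.
\begin{enumerate}
\item $(V,\circ)$ is associative.
\item $(V,\circ)$ is a perm algebra.
\item $(V,\tr,\tl,\B)$ is a quadratic special apre-perm algebra.
\end{enumerate}
\end{cor}

In particular, a perm multiplication for which $\B$ is left-invariant comes from
exactly one quadratic special apre-perm structure with form $\B$, which we call
the {\bf induced} one.

\section{Manin triples and special apre-perm bialgebras}\label{sec:3}

We extend multiplications on $A$ and $A^*$ to an invariant pair on $D$, without
assuming any associativity. The components of $\Phi$ on $D$ are then identified
with the axioms of a special apre-perm bialgebra.

\subsection{Manin triples and the double}\

\begin{defi}\cite{BGLZ}
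A {\bf Manin triple of perm algebras} (with symmetric left-invariant form) is a
perm multiplication on $D$ for which $\B_d$ is left-invariant and $A,A^*$ are
subalgebras. A {\bf Manin triple of special apre-perm algebras} is a quadratic
special apre-perm algebra $(D,\tr,\tl,\B_d)$ in which $A,A^*$ are subalgebras.
\end{defi}

\begin{pro}\label{pro:manin}
Taking the induced structure is a bijection between the two kinds of Manin triples.
\end{pro}

\begin{proof}
By Corollary~\ref{cor:four}, it suffices to see that $A$ and $A^*$ are closed
under $\dm$ once they are closed under $\circ$. We have
$\B_d(z,x\dm y)=\B_d(z\circ x,y)=0$, so $x\dm y\in A^\perp=A$. The same applies
to $A^*$.
\end{proof}

For the rest of this section, let $A$ and $A^*$ each carry multiplications
$(\circ,\dm)$ with $\dm$ commutative. \emph{No other identity is assumed.} Define
$\eta,\kappa:A\to A\otimes A$ by
\[
\langle\eta(x),a\otimes b\rangle=\langle x,a\circ b\rangle,\qquad
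\langle\kappa(x),a\otimes b\rangle=\langle x,a\dm b\rangle .
\]
Then $\tau\kappa=\kappa$. The duals of $\tr$ and $\tl$ on $A^*$ are
$\vartheta=\eta+\kappa$ and $\theta=-\kappa$.

\begin{lem}\label{lem:double}
Exactly one invariant pair on $(D,\B_d)$ extends the given multiplications. We
call it their {\bf double}. Its mixed products are
\begin{equation}\label{eq:mixed}
\begin{aligned}
x\circ a&=\LL^*_\circ(x)a+\LL^*_\dm(a)x&&=\LL^*_\circ(x)a+(a\otimes\id)\kappa(x),\\
a\circ x&=\LL^*_\dm(x)a+\LL^*_\circ(a)x&&=\LL^*_\dm(x)a+(a\otimes\id)\eta(x),\\
x\dm a=a\dm x&=\RR^*_\circ(x)a+\RR^*_\circ(a)x&&=\RR^*_\circ(x)a+(a\otimes\id)\tau\eta(x).
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
An invariant pair extends the given multiplications exactly when its trilinear
form $T$ vanishes on $A^3$ and on $(A^*)^3$ and satisfies
\begin{align*}
T(x,y,a)=T(x,a,y)&=\langle x\circ y,a\rangle,& T(a,x,y)&=\langle x\dm y,a\rangle,\\
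T(a,b,x)=T(a,x,b)&=\langle x,a\circ b\rangle,& T(x,a,b)&=\langle x,a\dm b\rangle.
\end{align*}
These rules prescribe $T$ on each of the eight summands of $D^{\otimes3}$, and the
result is symmetric in its last two arguments. The three lines of \eqref{eq:mixed}
are the elements representing $T(x,a,-)$, $T(a,x,-)$ and $T(-,x,a)$ under $\B_d$.
\end{proof}

With $\tr=\circ+\dm$ and $\tl=-\dm$, these are the multiplications on $D$ that
appear in \cite[Theorem~4.4]{BGLZ}. The following remark on multilinear forms will
be applied with $n=4$ and with $n=3$.

\begin{lem}\label{lem:slot}
Let $\Theta$ be an $n$-linear form on $D$ such that, for $1\le i\le n$,
\[
\Theta(u_1,\dots,u_n)=\B_d\big(u_i,f_i(u_1,\dots,u_{i-1},u_{i+1},\dots,u_n)\big).
\]
Let $S$ be $A$ or $A^*$. Then $\Theta$ vanishes on all tuples with at least $n-1$
entries in $S$ if and only if $f_1,\dots,f_n$ vanish on $S^{n-1}$.
\end{lem}

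\begin{proof}
Let $u_i$ run over $D$ and the other entries over $S$, and use that $\B_d$ is
nondegenerate.
\end{proof}

\subsection{Special apre-perm bialgebras}\

We call $(A,\vartheta,\theta)$ a {\bf special apre-perm coalgebra} if
$(A^*,\tr,\tl)$ is a special apre-perm algebra. Transposing the axioms gives the
form used in \cite[Definition~4.7]{BGLZ}:
\begin{gather*}
\theta=\tau\theta,\qquad
(\eta\otimes\id)\eta=(\id\otimes\eta)\eta=(\tau\otimes\id)(\eta\otimes\id)\eta,\\
(\eta\otimes\id)\theta=(\id\otimes\theta)\eta=-(\id\otimes\theta)\theta .
\end{gather*}
For $x,y\in A$, define $E_i=E_i(x,y)\in A\otimes A$ by
\begin{align*}
E_1&=\big(\id\otimes\RR_\circ(y)\big)\kappa(x)+\big(\LL_\circ(x)\otimes\id\big)\eta(y),\\
E_2&=\big(\id\otimes\RR_\circ(y)\big)\eta(x)+\big(\LL_\dm(x)\otimes\id\big)\eta(y),\\
E_3&=\big(\id\otimes\LL_\circ(x)\big)\eta(y)+\big(\LL_\dm(y)\otimes\id\big)\kappa(x),\\
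E_4&=\big(\id\otimes\LL_\dm(x)\big)\eta(y)+\big(\LL_\dm(y)\otimes\id\big)\tau\eta(x),\\
E_5&=\big(\id\otimes\LL_\circ(x)\big)\kappa(y)+\big(\LL_\circ(y)\otimes\id\big)\kappa(x).
\end{align*}

\begin{defi}\cite[Definition~4.9]{BGLZ}
A {\bf special apre-perm bialgebra} $(A,\tr,\tl,\vartheta,\theta)$ consists of a
special apre-perm algebra $(A,\tr,\tl)$ and a special apre-perm coalgebra
$(A,\vartheta,\theta)$ such that
\begin{gather}
\eta(x\circ y)=E_1=E_2=E_3,\qquad \eta(x\dm y)=E_4,\qquad \kappa(x\circ y)=E_5,
\label{eq:five}\\
\eta(x\dm y)=\tau\eta(x\dm y),\qquad \kappa(x\circ y)=\kappa(y\circ x).
\label{eq:two}
\end{gather}
\end{defi}

Substituting $\dm=-\tl$ and $\kappa=-\theta$ gives the seven identities as printed
in \cite{BGLZ}. Two of them are redundant: \eqref{eq:five} implies \eqref{eq:two}.
Indeed, $\tau E_i(x,y)=E_i(y,x)$ for $i=4,5$, so that
\[
\tau\eta(x\dm y)=\eta(y\dm x)=\eta(x\dm y),\qquad
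\kappa(x\circ y)=\tau\kappa(x\circ y)=\kappa(y\circ x).
\]

\begin{thm}\label{thm:bi}
Equip $D$ with the double of the given multiplications on $A$ and $A^*$. The
following conditions are equivalent.
\begin{enumerate}
\item\label{b1} $(A,\tr,\tl,\vartheta,\theta)$ is a special apre-perm bialgebra.
\item\label{b2} $(D,\circ)$ is associative.
\item\label{b3} $(D,\circ)$ is a perm algebra.
\item\label{b4} $(D,\tr,\tl)$ is a special apre-perm algebra.
\item\label{b5} Some Manin triple of special apre-perm algebras restricts to the
given multiplications on $A$ and $A^*$.
\item\label{b6} Some Manin triple of perm algebras has an induced structure that
restricts to the given multiplications on $A$ and $A^*$.
\end{enumerate}
\end{thm}

\begin{proof}
By Corollary~\ref{cor:four}, each of (\ref{b2}), (\ref{b3}), (\ref{b4}) says that
$\Phi=0$ on $D$. The uniqueness in Lemma~\ref{lem:double} gives
(\ref{b4})$\Longleftrightarrow$(\ref{b5}), and Proposition~\ref{pro:manin} gives
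(\ref{b5})$\Longleftrightarrow$(\ref{b6}).

(\ref{b1})$\Longleftrightarrow\Phi=0$. It suffices to evaluate $\Phi$ on arguments
from $A\cup A^*$. By Lemmas~\ref{lem:four} and~\ref{lem:slot}, $\Phi$ vanishes on
the tuples with at least three entries in $A$ if and only if $A$ is a special
apre-perm algebra. The same holds for $A^*$, which accounts for the coalgebra
axioms.

There remain the tuples with two entries in each summand. For linear maps
$M,N:A\to A$ and $r,s\in A\otimes A$, the definition of $\B_d$ gives
\[
\B_d\big(M^*a+(a\otimes\id)r,\;N^*b+(b\otimes\id)s\big)
=\big\langle(\id\otimes N)r+(M\otimes\id)\tau s,\;a\otimes b\big\rangle .
\]
Write $[r]=\langle r,a\otimes b\rangle$. Applied to the products
\eqref{eq:mixed}, this formula yields
\begin{gather*}
\B_d(x\circ a,y\dm b)=[E_1],\qquad
\B_d(a\circ x,y\dm b)=[E_2],\qquad
\B_d(a\circ y,x\circ b)=[E_3],\\
\B_d(a\circ y,b\circ x)=[E_4],\qquad
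\B_d(y\circ a,x\circ b)=[E_5].
\end{gather*}
The six placements of two arguments from $A^*$ therefore give
\begin{alignat*}{2}
\Phi(x,a,b,y)&=\B_d(x\circ a,b\dm y)-\B_d(x\circ y,a\circ b)&&=[E_1-\eta(x\circ y)],\\
\Phi(a,x,y,b)&=\B_d(a\circ x,y\dm b)-\B_d(a\circ b,x\circ y)&&=[E_2-\eta(x\circ y)],\\
\Phi(x,a,y,b)&=\B_d(x\circ a,y\dm b)-\B_d(x\circ b,a\circ y)&&=[E_1-E_3],\\
\Phi(a,x,b,y)&=\B_d(a\circ x,b\dm y)-\B_d(a\circ y,x\circ b)&&=[E_2-E_3],\\
\Phi(a,b,x,y)&=\B_d(a\circ b,x\dm y)-\B_d(a\circ y,b\circ x)&&=[\eta(x\dm y)-E_4],\\
\Phi(x,y,a,b)&=\B_d(x\circ y,a\dm b)-\B_d(x\circ b,y\circ a)&&=[\kappa(x\circ y)-E_5].
\end{alignat*}
These all vanish if and only if \eqref{eq:five} holds, and \eqref{eq:five}
implies \eqref{eq:two}.
\end{proof}

\section{Averaging commutative and cocommutative infinitesimal bialgebras and
their induced structures}\label{sec:4}

We specialize Theorem~\ref{thm:bi} to commutative algebras and handle the
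averaging operators with a trilinear form. A second application of
Theorem~\ref{thm:bi} then produces the induced bialgebra.

\subsection{Double constructions of averaging Frobenius commutative algebras}\

Let $A$ and $A^*$ carry commutative multiplications $\cdot$, let
$\Delta:A\to A\otimes A$ be dual to the second one, and let $P,Q:A\to A$ be
linear. The operator $\Pi=P+Q^*$ on $D$ has adjoint $\hP=Q+P^*$ with respect
to $\B_d$.

\begin{defi}\cite{Bai,BGLZ}
\begin{enumerate}
\item We call $(A,\cdot,\Delta)$ a {\bf commutative and cocommutative
infinitesimal bialgebra} if $A$ and $A^*$ are associative and
\begin{equation}\label{eq:inf}
\Delta(x\cdot y)=\big(\LL_\cdot(x)\otimes\id\big)\Delta(y)
+\big(\id\otimes\LL_\cdot(y)\big)\Delta(x).
\end{equation}
\item We call $(A,\cdot,P,Q)$ {\bf admissible} if \eqref{eq:av} holds and
\begin{equation}\label{eq:adm}
P(x)\cdot Q(y)=Q\big(P(x)\cdot y\big)=Q\big(x\cdot Q(y)\big).
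\end{equation}
\item We call $(A,\cdot,\Delta,P,Q)$ an {\bf averaging commutative and
cocommutative infinitesimal bialgebra} if both preceding conditions hold and
\begin{equation}\label{eq:coadm}
(Q\otimes Q)\Delta=(Q\otimes\id)\Delta Q,\qquad
(Q\otimes P)\Delta=(Q\otimes\id)\Delta P=(\id\otimes P)\Delta P.
\end{equation}
\item A {\bf double construction of averaging Frobenius commutative algebra} for
these data is a commutative associative multiplication on $D$ that extends those
of $A$ and $A^*$, satisfies $\B_d(u\cdot v,w)=\B_d(u,v\cdot w)$, and has $\Pi$ as
an averaging operator.
\end{enumerate}
\end{defi}

\begin{thm}\label{thm:av}
The following conditions are equivalent.
\begin{enumerate}
\item\label{a1} The given data have a (necessarily unique) double construction of
averaging Frobenius commutative algebra.
\item\label{a2} $(A,\cdot,\Delta)$ is a commutative and cocommutative
infinitesimal bialgebra, and both $(A,\cdot,P,Q)$ and $(A^*,\cdot,Q^*,P^*)$ are
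admissible.
\item\label{a3} $(A,\cdot,\Delta,P,Q)$ is an averaging commutative and
cocommutative infinitesimal bialgebra.
\end{enumerate}
\end{thm}

\begin{proof}
(\ref{a2})$\Longleftrightarrow$(\ref{a3}). The identities \eqref{eq:coadm} are the
transposes of \eqref{eq:av} and \eqref{eq:adm} for $(A^*,\cdot,Q^*,P^*)$.

(\ref{a1})$\Longleftrightarrow$(\ref{a2}). Take $\circ$ and $\dm$ both equal to
$\cdot$ on $A$ and on $A^*$. By \eqref{eq:mixed}, the two multiplications of the
double coincide; denote them by $\cdot$. By Lemma~\ref{lem:double}, this is the
only commutative extension to $D$ with $\B_d(u\cdot v,w)=\B_d(u,v\cdot w)$. So
(\ref{a1}) says that $(D,\cdot)$ is associative and that $\Pi$ satisfies
\eqref{eq:av} on it.

For these data, each $F_i$ in \eqref{eq:F} is an associator, up to sign and the
order of its arguments. Moreover $\eta=\kappa=\Delta$. Hence $E_1=E_2$ is the
right side of \eqref{eq:inf}, and $E_3=E_4=E_5$ is the same expression with $x$
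and $y$ exchanged. By Theorem~\ref{thm:bi}, $(D,\cdot)$ is associative if and only
if $(A,\cdot,\Delta)$ is a commutative and cocommutative infinitesimal bialgebra.
(This is the commutative case of Bai's theorem \cite{Bai}.)

Next set $\Psi(u,v,w)=\B_d(\Pi u\cdot\Pi v,w)-\B_d(\Pi u\cdot v,\hP w)$. Since
$\B_d(u\cdot v,w)$ is symmetric in all three arguments, we have
\begin{align*}
\Psi(u,v,w)&=\B_d\big(w,\;\Pi u\cdot\Pi v-\Pi(\Pi u\cdot v)\big)\\
&=\B_d\big(v,\;\hP(\Pi u\cdot w)-\Pi u\cdot\hP w\big)\\
&=\B_d\big(u,\;\hP(\Pi v\cdot w)-\hP(v\cdot\hP w)\big).
\end{align*}
By the first line, $\Pi$ satisfies \eqref{eq:av} if and only if $\Psi=0$. The
three operations on the right are those whose vanishing defines admissibility,
and $(\Pi,\hP)$ restricts to $(P,Q)$ on $A$ and to $(Q^*,P^*)$ on $A^*$. Among any
three arguments from $A\cup A^*$, two lie in the same summand. So by
Lemma~\ref{lem:slot}, $\Psi=0$ if and only if $(A,\cdot,P,Q)$ and
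$(A^*,\cdot,Q^*,P^*)$ are admissible.
\end{proof}

\subsection{The induced special apre-perm bialgebra}\

\begin{thm}\label{thm:ind}
Let $(A,\cdot,\Delta,P,Q)$ be an averaging commutative and cocommutative
infinitesimal bialgebra, with double construction $(D,\cdot,\Pi,\B_d)$. Then
\[
u\tr v=\Pi u\cdot v+\hP(u\cdot v),\qquad u\tl v=-\hP(u\cdot v)
\]
define a Manin triple of special apre-perm algebras, and \eqref{eq:induced}
defines the corresponding special apre-perm bialgebra.
\end{thm}

\begin{proof}
Here $u\circ v=\Pi u\cdot v$ and $u\dm v=\hP(u\cdot v)$. The second product is
commutative, and
\[
\B_d(u\circ v,w)=\B_d(\Pi u,v\cdot w)=\B_d(u,v\dm w),
\]
so $(\circ,\dm)$ is an invariant pair. Both $A$ and $A^*$ are closed under it, so
it is the double of its restrictions. Since $\Pi$ is an averaging operator,
\[
(u\circ v)\circ w=\Pi(\Pi u\cdot v)\cdot w=\Pi u\cdot\Pi v\cdot w=u\circ(v\circ w).
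\]
Thus all the conditions of Theorem~\ref{thm:bi} hold. On $A$ we have
$x\circ y=P(x)\cdot y$ and $x\dm y=Q(x\cdot y)$. On $A^*$ we have
$a\circ b=Q^*(a)\cdot b$ and $a\dm b=P^*(a\cdot b)$, that is,
$\eta=(Q\otimes\id)\Delta$ and $\kappa=\Delta P$. These are the formulas
\eqref{eq:induced}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{rmk}\label{rmk:inf}
The bialgebra statement of Theorem~\ref{thm:ind} remains true when $A$ is
infinite-dimensional. Take for $A^*$ the full dual, with the multiplications dual
to the given comultiplications. The form $\B_d$ still has zero radical, the last
column of \eqref{eq:mixed} still defines the double, and $(A^*)^{\otimes n}$ still
separates the points of $A^{\otimes n}$. The proofs of
(\ref{b1})$\Longleftrightarrow$(\ref{b2}) in Theorem~\ref{thm:bi} and of
Theorems~\ref{thm:av} and~\ref{thm:ind} need nothing more.
\end{rmk}

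\begin{rmk}\label{rmk:lie}
The passage to Lie algebras in \cite[Proposition~4.6]{BGLZ} can also be read off
from $T$. In a Manin triple of perm algebras, $[u,v]=u\circ v-v\circ u$ is a Lie
bracket with subalgebras $A$ and $A^*$. The cyclic sum of $\B_d([u,v],w)$ is the
alternating sum of $T(u,v,w)$ over all permutations of the arguments. It vanishes
because $T$ is symmetric in two of them. So $\B_d$ is a commutative $2$-cocycle,
and we obtain a Manin triple of Lie algebras associated to it. Such triples
correspond bijectively to anti-pre-Lie bialgebras by \cite[Corollary~2.16]{LB}.
\end{rmk}

The diagram below records where each step is proved.
{\scriptsize
\[
\xymatrix@C=3.6em@R=3em{
\txt{double constructions of\\ averaging Frobenius\\ commutative algebras}
\ar@{=>}[r]^-{\text{Thm.~\ref{thm:ind}}}
\ar@{<=>}[d]_-{\text{Thm.~\ref{thm:av}}}
&
\txt{Manin triples of\\ special apre-perm\\ algebras}
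\ar@{<=>}[r]^-{\text{Prop.~\ref{pro:manin}}}
\ar@{<=>}[d]^-{\text{Thm.~\ref{thm:bi}}}
&
\txt{Manin triples\\ of perm algebras}
\ar@{=>}[d]^-{\text{Rmk.~\ref{rmk:lie}}}
\\
\txt{averaging commutative\\ and cocommutative\\ infinitesimal bialgebras}
\ar@{=>}[r]^-{\text{Thm.~\ref{thm:ind}}}
&
\txt{special apre-perm\\ bialgebras}
&
\txt{Manin triples of Lie\\ algebras with a\\ commutative $2$-cocycle}
}
\]
}

\end{document}
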